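\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sph}{\mathbf{S}}
\newcommand{\Ball}{\mathbf{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tb}{\tilde b}
\newcommand{\tH}{\tilde H}
\newcommand{\BM}{\mathrm{BM}}

\begin{document}

\title[An asymptotically sharp estimate on the Betti numbers]
{An asymptotically sharp estimate on the Betti numbers of sets defined by quadratic inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
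Let $S\subset\R^k$ be defined by $P_1\ge0,\ldots,P_s\ge0$, where $\deg P_l\le2$. We prove that the sum of the mod $2$ Betti numbers of $S$ satisfies
\[
b(S)\le\frac{s(s+2)}2+\frac14\sum_{j=1}^{\min\{s,k\}}\binom sj\binom k{j-1}2^j,
\]
and that this estimate is asymptotically attained: for $2\le s\le\sqrt k$ the largest possible value of $b(S)$ is
\[
\bigl(1+O(s^2/k)\bigr)\,2^{s-2}\binom k{s-1},
\]
with an absolute implied constant. For large $k$ we also determine the largest single Betti number up to a factor $O(\sqrt s)$. This improves the estimate of order $k^s$ due to Basu and Kettner. The main step is a construction, in every fixed codimension, of real complete intersections of quadrics that asymptotically attain the Smith bound.
\end{abstract}

\maketitle

\section{Introduction}

For a semi-algebraic set $X$, let $b_i(X)=\dim H_i(X,\Z_2)$ and $b(X)=\sum_ib_i(X)$. Upper bounds for these numbers also bound the ordinary Betti numbers, by the universal coefficient theorem. The classical estimate is due to Oleinik and Petrovskii, Thom, and Milnor.

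\begin{theorem}\cite{OP,Thom,Milnor}
If $S\subset\R^k$ is defined by $s$ weak inequalities of degree at most $d$, then $b(S)\le O(sd)^k$.
\end{theorem}

\subsection{Sets Defined by Few Quadratic Inequalities}
When $d=2$ and $s$ is fixed, the growth in $k$ is only polynomial. Barvinok \cite{Barvinok} proved that $b(S)\le k^{O(s)}$, and Basu and Kettner made the exponent explicit.

\begin{theorem}\cite{BK}\label{the:BK}
Let $S\subset\R^k$ be defined by $P_1\ge0,\ldots,P_s\ge0$, with $\deg P_l\le2$ and $s\le k$. For $0\le i\le k-1$,
\[
b_i(S)\le\frac12\sum_{j=0}^{\min\{s,k-i\}}\binom sj\binom{k+1}j2^j .
\]
If $2\le s\le k/2$, then $b_i(S)\le\frac12(3e(k+1)/s)^s$.
\end{theorem}

They deduced a bound of order $k^{s+1}$ for $b(S)$, conjectured that the exponent $s$ in Theorem~\ref{the:BK} is optimal, and asked for examples.

Later work has dealt mostly with equations. Lerario \cite{Lerario} proved the bound $O(k)^{s-1}$ for an intersection of $s$ quadrics in $\PP^k_\R$. Basu and Rizzie \cite{BR} refined it, and found the asymptotics of the Betti numbers of complex complete intersections of quadrics. Mayer--Vietoris arguments carry the exponent $s-1$ over to inequalities, but with a loss in the constant.

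Less is known about examples. The sharpness statement in \cite{Lerario} rests on the existence of \emph{maximal} complete intersections, those for which the Smith inequality is an equality. Their existence in all multidegrees was announced by Itenberg and Viro (see \cite[Theorem 6.1]{Bertrand}). To our knowledge no proof has appeared, and the asymptotic version \cite[Theorem 6.2]{Bertrand} requires degrees larger than $k$. We use neither statement. Degtyarev, Itenberg and Kharlamov \cite{DIK} constructed asymptotically maximal projective intersections of three quadrics, as well as maximal curves cut out by quadrics.

\subsection{Outline of the Method}
For the upper bound we pass to generic polynomials without adding a bounding ball, since each extra quadric costs a power of $k$. We then compactify in a sphere and estimate the Betti numbers of the boundary of the set. By Alexander duality their sum is twice that of the set itself. This gains the factor $2$ needed for a sharp result.

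Most of the work lies in the lower bound. We add one variable at a time, by the rule
\[
P_l\longmapsto P_l^h+\theta^lX_{k+1}+\gamma\theta^{2l},\qquad 0<\theta\ll\gamma\ll1,
\]
where $P_l^h$ is the homogenization of $P_l$, and we reverse the order of the polynomials after each step. The Betti numbers of the real zero sets then satisfy the same recurrence as those of the complex ones, up to the rank of one inclusion map. Because of the reversal, this rank is bounded by the Betti numbers of a variety with two fewer equations, and so it is of lower order.

\begin{remark}
The use of the Smith inequality together with generic complete intersections comes from \cite{BLR,BK}, and was suggested for quadrics in \cite{Barvinok}. Building maximal varieties by repeated small perturbations goes back to Harnack, and is the method used for curves in \cite{DIK}. Alternation between two opposite orders also occurs in the triangulations of Itenberg and Viro \cite{IV}.
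\end{remark}

Let $B(s,k)$ and $B_i(s,k)$ be the maxima of $b(S)$ and $b_i(S)$ over all sets $S\subset\R^k$ defined by $s$ weak inequalities of degree at most $2$. Put
\[
T(s,k)=2^{s-2}\binom k{s-1}.
\]
Our main result is the following.

\begin{theorem}\label{the:main}
Let $s\ge1$, $k\ge2$, and let $S\subset\R^k$ be defined by $P_1\ge0,\ldots,P_s\ge0$, with $\deg P_l\le2$. Then
\begin{align}
b(S)&\le\frac{s(s+2)}2+\frac14\sum_{j=1}^{\min\{s,k\}}\binom sj\binom k{j-1}2^j,\label{eq:total}\\
\sum_{l\ge i}b_l(S)&\le s+1+\frac12\sum_{j=1}^{\min\{s,k-i\}}\binom sj\binom k{j-1}2^j\qquad(0\le i\le k-1).\label{eq:top}
\end{align}
The first estimate is asymptotically sharp: for $2\le s\le\sqrt k$,
\begin{equation}\label{eq:sharp}
\Bigl(1-\frac{s^2}k\Bigr)T(s,k)\le B(s,k)\le\Bigl(1+\frac{2s^2}k\Bigr)T(s,k).
\end{equation}
\end{theorem}

Thus $B(s,k)=\frac{2^{s-2}}{(s-1)!}k^{s-1}+O(k^{s-2})$ for every fixed $s\ge2$. The $j$-th term of \eqref{eq:top} is $j/(k+1)$ times the $j$-th term in Theorem~\ref{the:BK}.

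For a single Betti number the constant can be lowered further. Near the middle dimension it cannot be lowered by more than a factor $O(\sqrt s)$.

\begin{theorem}\label{the:single}
\begin{enumerate}
\item For fixed $s\ge3$, uniformly in $i$,
\[
B_i(s,k)\le\left(\frac12+\frac1{4^{s-1}}\binom{2s-2}{s-1}\right)T(s,k)+O(k^{s-2}).
\]
\item If $s\ge2$ and $k'=2\min\{i,k-i\}-4s\ge4s^2$, then $B_i(s,k)\ge T(s,k')/(6\sqrt s)$.
\end{enumerate}
\end{theorem}

We obtain the optimal form of the last assertion of Theorem~\ref{the:BK}.

\begin{corollary}\label{cor:rate}
If $s\to\infty$ and $s/k\to0$, then both $B(s,k)$ and $\max_iB_i(s,k)$ are of the form $\bigl((2e+o(1))k/s\bigr)^{s-1}$.
\end{corollary}

The construction also supplies the projective examples needed in \cite{Lerario}.

\begin{corollary}\label{cor:proj}
For fixed $s\ge3$ and all $k\ge s$ there is a non-singular complete intersection $V\subset\PP^k_\C$ of $s$ real quadrics such that
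\[
b(V_\R)=b(V)-O(k^{s-2})=\tfrac{2^{s-2}}{(s-1)!}k^{s-1}+O(k^{s-2}).
\]
\end{corollary}

Section~\ref{sec:prelim} collects the facts we need from topology and on complete intersections. Theorem~\ref{the:main} is proved in Section~\ref{sec:main}, and the other statements in Section~\ref{sec:single}. Section~\ref{sec:open} describes what remains open.

\section{Mathematical Preliminaries}\label{sec:prelim}

We write $\Sph^k$ for the unit sphere of $\R^{k+1}$, and $\Ball_R$ for the closed ball of radius $R$ about the origin. For $P\in\R[X_1,\ldots,X_k]$ of degree at most $2$, let $P^h$ be the quadratic form in $X_1,\ldots,X_{k+1}$ that restricts to $P$ on $X_{k+1}=1$. Given $P_1,\ldots,P_s$ and $J\subset\{1,\ldots,s\}$, let $Z_J\subset\R^k$ be the zero set of $P_J=(P_l)_{l\in J}$. In particular $Z_\emptyset=\R^k$.

If $S\subset\R^k$ is given by equations and weak inequalities of degree at most $2$, let $\hat S\subset\Sph^k$ be given by the homogenized conditions, and put
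\[
\bar S=\hat S\cap\{X_{k+1}\ge0\},\qquad S^\infty=\hat S\cap\{X_{k+1}=0\}.
\]
Central projection identifies $S$ with $\bar S\setminus S^\infty$.

\subsection{Topological Tools}
All coefficients are in $\Z_2$. Reduced Betti numbers are written $\tb_i$, and their sum $\tb$, with the convention $\tb_{-1}(\emptyset)=1$. If $X_1,X_2$ are closed semi-algebraic sets with union $X$, the Mayer--Vietoris sequence gives
\begin{align}
b_i(X_1)+b_i(X_2)&\le b_i(X)+b_i(X_1\cap X_2),\label{eq:MV1}\\
\tb_i(X_1)+\tb_i(X_2)&\ge\tb_i(X_1\cap X_2)-\tb_{i+1}(X).\label{eq:MV2}
\end{align}
For a compact semi-algebraic pair, $H_i(X,A)$ is the Borel--Moore homology $H_i^\BM(X\setminus A)$. For an $m$-manifold $W$ with boundary, Lefschetz duality gives $H_i^\BM(W)\cong H^{m-i}(W,\partial W)$. See \cite{BCR} for Borel--Moore homology and for Hardt's triviality theorem, and \cite{DK} for the next statement.

\begin{theorem}[Smith inequality]
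If $F$ is the fixed point set of a continuous semi-algebraic involution of a semi-algebraic set $X$, then $b(F)\le b(X)$.
\end{theorem}

\begin{lemma}\label{lem:half}
Let $N$ be a closed semi-algebraic topological manifold, and $W\subset N$ a compact semi-algebraic submanifold with boundary, of the same dimension. Then $b(W)\le b(N)+\frac12b(\partial W)$.
\end{lemma}

\begin{proof}
Let $W'$ be the closure of $N\setminus W$. Then $b(W)=b(W,\partial W)=b(N,W')\le b(N)+b(W')$. Also $b(W)+b(W')\le b(N)+b(\partial W)$ by \eqref{eq:MV1}. Add the two inequalities.
\end{proof}

\begin{lemma}\label{lem:boundary}
Let $f_1,\ldots,f_s$ be polynomials on a closed smooth semi-algebraic manifold $N$. Suppose that, at each point of $N$, those that vanish have independent differentials. Then $\Gamma=\{\min_lf_l=0\}\subset N$ satisfies
\[
b(\Gamma)\le\sum_{J\ne\emptyset}b\bigl(N\cap\{f_l=0,\ l\in J\}\bigr).
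\]
\end{lemma}

\begin{proof}
We use induction on $s$, the case $s=1$ being trivial. Put $N'=\{f_s=0\}$, $\Gamma'=\{\min_{l<s}f_l=0\}$ and $\Gamma''=\Gamma'\cap N'$. Near any point the vanishing $f_l$ belong to a coordinate system. Hence $N'$ and $\Gamma'$ are closed topological manifolds, and $F=\Gamma\cap N'$ and $F'=\Gamma\cap\Gamma'$ are submanifolds of them with common boundary $\Gamma''=F\cap F'$. Since $\Gamma=F\cup F'$, duality and Lemma~\ref{lem:half} give
\[
b(\Gamma)\le b(F)+b(F',\Gamma'')=b(F)+b(F')\le b(N')+b(\Gamma')+b(\Gamma'').
\]
Apply the induction hypothesis to $\Gamma'\subset N$ and to $\Gamma''\subset N'$.
\end{proof}

\subsection{Complete Intersections of Quadrics}

\begin{definition}
A tuple of real quadratic forms is \emph{regular} if their differentials are independent at every non-zero real common zero. A tuple of polynomials of degree at most $2$ is \emph{transversal} if their homogenizations form a regular tuple and so do their quadratic parts. It is \emph{generic} if every subtuple satisfies these two conditions at all non-zero complex common zeros as well.
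\end{definition}

Generic tuples are dense, by Bertini's theorem. We use two standard consequences of the isotopy lemma.
\begin{enumerate}
\item[(I1)] Transversality is an open condition. If $Z$ is the zero set of a transversal tuple and $Z'$ that of a nearby tuple, there is a homeomorphism $\bar Z'\to\bar Z$. It can be chosen to move points by a distance that tends to $0$ with the perturbation.
\item[(I2)] Let $S$ be given by equations and weak inequalities, and suppose that every subtuple containing all the equations is transversal. Then $S^\infty$ has a collar in $\bar S$, so $S\hookrightarrow\bar S$ is a homotopy equivalence.
\end{enumerate}
In the situation of (I2), applying \eqref{eq:MV1} to the two hemispheres gives
\begin{equation}\label{eq:hemi}
2b_i(S)\le b_i(\hat S)+b_i(S^\infty).
\end{equation}

Let $V\subset\PP^k_\C$ be defined by a generic $j$-tuple, $j\le k$, and put $m=k-j$. The following facts are classical (see \cite{Dimca,BLR}). Restriction from $\PP_\C^k$ to $V$ is injective on cohomology in degrees at most $m$. If $p(j,k)$ is the primitive middle Betti number, then $b(V)=m+1+p(j,k)$. The Euler characteristic $q(j,k)=m+1+(-1)^mp(j,k)$ satisfies $q(j,k+1)=2q(j-1,k)-q(j,k)$ for $j\ge1$. The affine part of $V$ has the homotopy type of a bouquet of
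\[
\mu(j,k)=p(j,k)+p(j,k-1)
\]
spheres of dimension $m$, where $p(k,k-1)=0$.

We have $\mu(0,k)=0$ and $\mu(k,k)=2^k-1$, and we set $\mu(k+1,k)=1$. The recurrence for $q$ gives the first identity below, and the second follows from it by induction on $k$. For $1\le j\le k+1$,
\begin{align}
\mu(j,k+1)&=\mu(j,k)+2\mu(j-1,k),\label{eq:rec}\\
\mu(j,k)+\mu(j-1,k)&=2^{j-1}\binom k{j-1}.\label{eq:sum}
\end{align}
For fixed $s\ge2$ it follows that $\mu(s,k)$ is a polynomial in $k$ with the leading term of $2T(s,k)$. Hence $p(s,k)$ is a polynomial plus a constant multiple of $(-1)^k$, and
\begin{equation}\label{eq:p}
p(s,k)=T(s,k)+O(k^{s-2}).
\end{equation}

\begin{lemma}\label{lem:link}
Let $Z\subset\R^k$ be the zero set of a generic $j$-tuple, $1\le j\le k$. Then
\[
b(Z)\le\mu(j,k)+1,\qquad b(\hat Z)\le\lambda(j,k):=2p(j,k)+3-(-1)^{k-j}.
\]
\end{lemma}

\begin{proof}
The first bound is the Smith inequality for the affine part of $V$. For the second, let $L\subset\Sph^{2k+1}$ be the Hopf circle bundle over $V$. Conjugation acts on $L$ with fixed set $\hat Z$. By the Gysin sequence, $b(L)=2b(V)-2r$, where $r$ is the rank of multiplication by the hyperplane class. For $1\le i\le m/2$ this multiplication is non-zero on $H^{2i-2}(V)$, and hence on $H^{2m-2i}(V)$ by Poincar\'e duality. So $r\ge2\lfloor m/2\rfloor$, and $b(\hat Z)\le b(L)\le\lambda(j,k)$.
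\end{proof}

\begin{proposition}\label{prop:generic}
For every $S=\{P_1\ge0,\ldots,P_s\ge0\}\subset\R^k$ with $\deg P_l\le2$, there is a generic $s$-tuple $P'$ such that $S'=\{P'_1\ge0,\ldots,P'_s\ge0\}$ satisfies $b_i(S')\ge b_i(S)$ for all $i$.
\end{proposition}

\begin{proof}
Choose an open neighborhood $U$ of $S$ that retracts onto $S$, and $R>0$ such that $H_*(S\cap\Ball_R)\to H_*(S)$ is onto. Take $\eps>0$ small, and then a generic tuple with coefficients sufficiently close to those of the polynomials $P_l+\eps(2R^2-|X|^2)$. Then $P'_l\ge P_l$ on $\Ball_R$, and $P'_l\le P_l$ outside $\Ball_{2R}$. By compactness, $S'\cap\Ball_{2R}\subset U$. Thus $S\cap\Ball_R\subset S'\subset U$, and the retraction induces a surjection $H_*(S')\to H_*(S)$.
\end{proof}

\section{Proof of Theorem~\ref{the:main}}\label{sec:main}

\subsection{The Upper Bounds}
By Proposition~\ref{prop:generic} we may assume that the tuple is generic. For a closed semi-algebraic set $X$, \eqref{eq:MV1} gives
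\begin{equation}\label{eq:cut}
b_i(X\cap\{P_l\ge0\})\le b_i(X)+b_i(X\cap\{P_l=0\}).
\end{equation}
Iterating, $b_i(S)\le\sum_Jb_i(Z_J)$. Since $\dim Z_J\le k-|J|$, only sets with $|J|\le k-i$ contribute in degrees at least $i$. By Lemma~\ref{lem:link} and \eqref{eq:sum}, $b(Z_J)\le2$ if $|J|=1$, and $b(Z_J)\le2^{j-1}\binom k{j-1}$ if $|J|=j\ge2$. This proves \eqref{eq:top}.

Next we claim that
\[
b(\hat S)\le\frac12\sum_{j=1}^{\min\{s,k\}}\binom sj\lambda(j,k).
\]
This holds if $\hat S$ is empty or is the whole sphere, because $\lambda(1,k)=4$. Otherwise, the complement of $\partial\hat S=\{\min_lP^h_l=0\}$ is the disjoint union of the interior of $\hat S$ and of $\Sph^k\setminus\hat S$. The interior is homotopy equivalent to $\hat S$. Two applications of Alexander duality therefore give $b(\partial\hat S)=2b(\hat S)$, and the claim follows from Lemmas~\ref{lem:boundary} and~\ref{lem:link}.

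The same argument applies to $S^\infty\subset\Sph^{k-1}$. As $\lambda(j,k)+\lambda(j,k-1)=2\mu(j,k)+6$, inequality \eqref{eq:hemi} yields
\[
b(S)\le\frac12\sum_{j=1}^{\min\{s,k\}}\binom sj\bigl(\mu(j,k)+3\bigr).
\]
By \eqref{eq:sum}, $\mu(j,k)+3=2^{j-1}\binom k{j-1}+(3-\mu(j-1,k))$. The last bracket equals $3$ for $j=1$ and $2$ for $j=2$, and is at most $0$ for $3\le j\le k$. This proves \eqref{eq:total}.

Now let $2\le s\le k$, and write $T=T(s,k)$ and $t_j=2^{j-2}\binom sj\binom k{j-1}$. Then $t_s=T$ and
\[
\frac{t_{j-1}}{t_j}=\frac{j(j-1)}{2(s-j+1)(k-j+2)}\le\frac{\xi}{s-j+1},\qquad \xi=\frac{s(s-1)}{2(k-s+2)}.
\]
Hence
\begin{equation}\label{eq:exp}
B(s,k)\le s^2+e^{\xi}T .
\end{equation}
If $k\ge s^2$, then $\xi\le s^2/(2k)\le1/2$, so $e^\xi\le1+s^2/k$. Since $T\ge k$, the upper bound in \eqref{eq:sharp} follows.

\subsection{The Construction}
Below, $[a,c]$ denotes a non-empty interval of integers in $\{1,\ldots,s\}$. For a tuple $(P_1,\ldots,P_s)$ and $J=[a,c]$, put
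\[
Y_J=Z_{J\setminus\{a\}},\qquad Y_J^\pm=Y_J\cap\{\pm P_a\ge0\},
\]
and let $\rho_J$ be the rank of $\tH_*(Y_J^-)\to\tH_*(Y_J)$.

\begin{definition}
A tuple $(P_1,\ldots,P_s)$ of polynomials of degree at most $2$ is \emph{admissible} if the following hold for every $J=[a,c]$.
\begin{enumerate}
\item[(A1)] The tuple $P_J$ is transversal.
\item[(A2)] If $c<s$, there is $R_J>0$ such that $P_{c+1}>0$ on $\Ball_{R_J}$, and every sphere about the origin of radius at least $R_J$ is transversal to $Y_J$ and to $Z_J$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:step}
Let $(P_1,\ldots,P_s)$ be admissible in $k\ge0$ variables. Put
\[
P'_l=P^h_l+\theta^lX_{k+1}+\gamma\theta^{2l}\in\R[X_1,\ldots,X_{k+1}],
\]
and let $Z'_J\subset\R^{k+1}$ be the zero set of $P'_J$. If $\gamma>0$ is small enough, and then $\theta>0$ is small enough, the reversed tuple $(P'_s,\ldots,P'_1)$ is admissible. Moreover, for every $J=[a,c]$ with $m=k+1-|J|\ge0$:
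\begin{enumerate}
\item $\tb_i(Z'_J)\le\tb_i(Y_J)+\tb_{m-i}(Y_J)+\tb_{m-i-1}(Z_J)$ for all $i$;
\item $\tb(Z'_J)\ge\tb(Z_J)+2\tb(Y_J)-4\rho_J$;
\item if $c<s$, the map $\tH_*(Z'_J\cap\{P'_{c+1}\le0\})\to\tH_*(Z'_J)$ has rank at most $\tb(Y_J)$.
\end{enumerate}
\end{proposition}

\begin{proof}
There are finitely many intervals, so we may fix $J=[a,c]$ and drop it from the notation. Write $Q_l=P_l^h$, and write points of $\R^{k+1}$ as $x=(x',u)$, with $u=X_{k+1}$.

\emph{Step 1: the choice of $\gamma$.} Put $K=1/(4\gamma)$. We take $K>1$ so large that $P_a\colon Y\to\R$ has no critical value in $[K-1,\infty)$ and is trivial over this half-line. When $c<s$, we require the trivialization to respect the subset $\{y\in Y:|y|\ge R\}$. Hardt's theorem allows this. Then $Y\cap\{P_a\le K\}\hookrightarrow Y$ is a homotopy equivalence, and there is a homeomorphism
\begin{equation}\label{eq:stretch}
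Y\cap\{0\le P_a<K\}\cong Y^+
\end{equation}
which preserves the condition $|y|\ge R$ when $c<s$.

\emph{Step 2: admissibility.} Dilations do not affect our assertions, so we replace each $P'_l$ by
\[
\theta^{-2a}P'_l(\theta^ax)=Q_l+\theta^{l-a}u+\gamma\theta^{2(l-a)}.
\]
As $\theta\to0$, the tuple $P'_J$ now tends to
\begin{equation}\label{eq:limit}
(Q_a+u+\gamma,\ Q_{a+1},\ldots,Q_c).
\end{equation}
We check that \eqref{eq:limit} is transversal. Its quadratic parts are regular by (A1). With a homogenizing variable $w$, its first member becomes
\[
Q_a+uw+\gamma w^2=Q_a-Ku^2+\gamma z^2,\qquad z=w+2Ku.
\]
So a non-zero common zero has $x\ne0$. If $z\ne0$, the differentials are independent because $(Q_{a+1},\ldots,Q_c)$ is regular. If $z=0$ and $u\ne0$, they are independent because $K$ is a regular value of $P_a$ on $Y$. If $z=u=0$, they are independent because the quadratic parts of $P_J$ are regular.

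Let $M\subset\R^{k+1}$ be the zero set of \eqref{eq:limit}. By (I1), $P'_J$ is transversal for small $\theta$, and there is a homeomorphism $\phi\colon\bar Z'\to\bar M$ that moves points by $o(1)$ as $\theta\to0$. By (I2), it restricts to a homotopy equivalence $Z'\to\bar M$.

For $l\ge a$, the polynomial $r^{-2}P'_l(rx)$ tends to $Q_l$ as $r\to\infty$, uniformly in $\theta\le1$. The tuples $Q_J$ and $Q_{J\setminus\{c\}}$ are regular, so by Euler's identity $0$ is a regular value of their restrictions to $\Sph^k$. Hence there is $R'$, independent of $\theta$, such that all spheres of radius at least $R'$ are transversal to $Z'_J$ and $Z'_{J\setminus\{c\}}$. If $a>1$, then $P'_{a-1}=Q_{a-1}+\theta^{-1}u+\gamma\theta^{-2}$ is positive on $\Ball_{R'}$ for small $\theta$. This is (A2) for the reversed tuple.

\emph{Step 3: the homology of $\bar M$.} Let $Q=Q_a$. Normalizing by $|x|=1$, we identify
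\[
\bar M=\{(x,w)\in\hat Y\times[0,\infty):\gamma w^2+uw+Q(x)=0\}.
\]
Consider the following compact subsets of $\hat Y$:
\begin{align*}
A&=\{u\ge0,\ Q\le0\},& E&=\{u\le0,\ Q\le Ku^2\},\\
C&=\{u\le0,\ 0\le Q\le Ku^2\},& C_0&=\{u\le0,\ Q=Ku^2\}.
\end{align*}
The two roots $w$ are real exactly when $Q\le Ku^2$. Their sum is $-u/\gamma$ and their product is $Q/\gamma$. So the larger root is non-negative exactly over $A\cup E$, and the smaller one exactly over $C$. Therefore $\bar M$ consists of a copy of $A\cup E$ and a separate copy of $C$, glued along $C_0$.

The map $x\mapsto x'/u$ identifies each of the sets $\hat Y\cap\{u>0\}$ and $\hat Y\cap\{u<0\}$ with $Y$, and it takes $Q/u^2$ to $P_a$. Using \eqref{eq:stretch}, we obtain
\begin{equation}\label{eq:pieces}
A\setminus E\cong Y^-,\qquad C\setminus C_0\cong Y^+.
\end{equation}
By (I2) and Step 1, $E$ is homotopy equivalent to $Y$. In the same way, the inclusion into $E$ of the antipodal image $-A$ is equivalent to $Y^-\hookrightarrow Y$.

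Since $C\subset E$ in $\hat Y$, the projection $(x,w)\mapsto x$ gives a retraction of $\bar M$ onto $A\cup E$. Hence
\[
\tH_i(\bar M)\cong\tH_i(A\cup E)\oplus H_i^\BM(Y^+).
\]
The exact sequence of the pair $(A\cup E,E)$ reads
\[
\cdots\to\tH_i(Y)\to\tH_i(A\cup E)\to H^\BM_i(Y^-)\xrightarrow{\ \partial\ }\tH_{i-1}(Y)\to\cdots.
\]
By excision, $\partial$ factors through $\tH_*(A\cap E)$. As $A\cap E\subset-A$, the total rank of $\partial$ is at most $\rho$. The sets $Y^\pm$ are $m$-manifolds with boundary $Z$, so duality and excision give
\[
H_i^\BM(Y^-)\oplus H_i^\BM(Y^+)\cong H^{m-i}(Y,Z).
\]
It follows that
\[
\tb_i(\bar M)\le\tb_i(Y)+b_{m-i}(Y,Z),\qquad \tb(\bar M)\ge\tb(Y)+b(Y,Z)-2\rho.
\]
The first inequality and the exact sequence of $(Y,Z)$ give (1). Since $Z\subset Y^-$, the map $\tH_*(Z)\to\tH_*(Y)$ has rank at most $\rho$. Thus $b(Y,Z)\ge\tb(Y)+\tb(Z)-2\rho$, which gives (2).

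\emph{Step 4: proof of (3).} Let $N=\{x\in\Sph^k:|x'|\ge R|u|\}$, and let $\bar M_N$ be the part of $\bar M$ lying over $N$. By (A2), $Q_{c+1}$ is positive on the compact set $\Sph^k\cap\{|x'|\le R|u|\}$. As $\theta\to0$, the homogenization of $P'_{c+1}$ tends to $Q_{c+1}$, while $\phi$ moves points by $o(1)$. So, for small $\theta$,
\[
\phi\bigl(Z'\cap\{P'_{c+1}\le0\}\bigr)\subset\bar M_N.
\]
Consider the filtration $E\cap N\subset(A\cup E)\cap N\subset\bar M_N$. By \eqref{eq:pieces} and Step 1, its two successive differences are homeomorphic to $Y^-\cap\{|y|\ge R\}$ and $Y^+\cap\{|y|\ge R\}$. By (A2) and the isotopy lemma, each of these is the product of a compact set with $[R,\infty)$, and so has zero Borel--Moore homology. Thus $H_*(\bar M_N,E\cap N)=0$. Consequently the image of $\tH_*(\bar M_N)$ in $\tH_*(\bar M)$ lies in the image of $\tH_*(E)\cong\tH_*(Y)$. This proves (3).
\end{proof}

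The tuple $P^{(0)}=(1,\ldots,1)$ in zero variables is admissible. Given $P^{(k)}$, let $P^{(k+1)}$ be the reversed tuple provided by Proposition~\ref{prop:step}. We mark the sets and ranks attached to $P^{(k)}$ with a superscript $(k)$. Put $\delta(j,k)=0$ for $j\le2$, and
\[
\delta(j,k)=2^{j-1}(j-2)\binom{k-1}{j-2}\qquad\text{for } 3\le j\le k+1.
\]

\begin{proposition}\label{prop:count}
For every interval $J$ with $j=|J|\le k+1$,
\[
\mu(j,k)-\delta(j,k)\le\tb(Z_J^{(k)})\le\mu(j,k).
\]
\end{proposition}

\begin{proof}
The statement also holds for $J=\emptyset$. If $j=k+1$, then $Z_J^{(k)}$ is empty: at a common zero $x$ the $k+1$ differentials $dP_l^h$ would all annihilate $x$, contradicting regularity. So in this case $\tb=1=\mu(k+1,k)$.

It remains to pass from $k$ to $k+1$ when $1\le j\le k+1$. The upper bound follows from Proposition~\ref{prop:step}(1) and \eqref{eq:rec}. For the lower bound, note that $\rho^{(k)}_J=0$ if $j=1$. Let $j\ge2$. Because of the reversal, the map defining $\rho_J^{(k)}$ is the map of Proposition~\ref{prop:step}(3) at the preceding step, for an interval of length $j-1$. Hence
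\[
\rho_J^{(k)}\le\mu(j-2,k-1).
\]
This vanishes for $j=2$, and for $j\ge3$ it is at most $2^{j-3}\binom{k-1}{j-3}$ by \eqref{eq:sum}. The lower bound now follows from Proposition~\ref{prop:step}(2), from \eqref{eq:rec}, and from the identity
\[
\delta(j,k)+2\delta(j-1,k)+2^{j-1}\binom{k-1}{j-3}=\delta(j,k+1)\qquad(j\ge3).\qedhere
\]
\end{proof}

\subsection{The Lower Bound}
Let $s\ge2$ and $k\ge s^2$. Let $Z,Y,Y^\pm$ be the sets attached to $P=P^{(k)}$ and $J=[1,s]$. The next lemma replaces the $s-1$ equations and one inequality defining $Y^\pm$ by only $s$ inequalities.

\begin{lemma}\label{lem:ineq}
For each $W\in\{Y^+,Y^-\}$ there is a set $S\subset\R^k$, defined by $s$ weak inequalities of degree at most $2$, with $b_i(S)\ge b_i(W)$ for all $i$.
\end{lemma}

\begin{proof}
Write $W=\{F\ge0,\ P_2=\cdots=P_s=0\}$, with $F=\pm P_1$. For $\eps>0$ define $S_\eps$ by
\[
\eps F+P_l\ge0\quad(2\le l\le s),\qquad\eps F-P_2-\cdots-P_s\ge0.
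\]
The sum of the homogenized inequalities is $s\eps F^h\ge0$. Hence the compact sets $\bar S_\eps$ decrease to $\bar W$ as $\eps\downarrow0$. By continuity of \v Cech cohomology, $H^*(\bar S_\eps)\to H^*(\bar W)$ is onto for small $\eps$. By (I2), so is $H^*(\bar S_\eps)\to H^*(W)$, and this map factors through $H^*(S_\eps)$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{the:main}]
Write $T=T(s,k)$. By Proposition~\ref{prop:count} and \eqref{eq:sum},
\begin{equation}\label{eq:diff}
\begin{split}
\tb(Z)-\tb(Y)&\ge2T-2\mu(s-1,k)-\delta(s,k)\\
&\ge2T\Bigl(1-\frac{s-1}{k-s+2}-\frac{(s-1)(s-2)}k\Bigr)\ge2T\Bigl(1-\frac{s(s-1)}k\Bigr).
\end{split}
\end{equation}
The last quantity is at least $2Ts/k>1$, so $Z$ and $Y^\pm$ are non-empty. By \eqref{eq:MV2}, one of $Y^\pm$ has total Betti number at least $T(1-s^2/k)$. Lemma~\ref{lem:ineq} now gives the lower bound in \eqref{eq:sharp}.
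\end{proof}

\section{Proofs of Theorem~\ref{the:single} and the Corollaries}\label{sec:single}

We need two results on a non-singular complete intersection $V$ of $s$ real quadrics, of even dimension $2r$. The first is Kharlamov's inequality $|\chi(V_\R)-1|\le h^{r,r}(V)-1$ (see \cite{Kharlamov,DK}). The second is Hirzebruch's formula \cite{Deligne}, by which $h^{r,r}(V)-1$ is the coefficient of $y^rz^r$ in
\[
\frac1{(1+y)(1+z)}\left[\Bigl(\frac{2+y+z}{1-yz}\Bigr)^s-1\right].
\]

\begin{proof}[Proof of Theorem~\ref{the:single}(1)]
Put $T=T(s,k)$ and $\kappa=4^{1-s}\binom{2s-2}{s-1}$. In Hirzebruch's formula, expand $(2+y+z)^s=\sum_a\binom sa(1+y)^a(1+z)^{s-a}$. The terms $a=0$ and $a=s$ contribute $1$ each. For $0<a<s$, the diagonal coefficients of $(1+y)^{a-1}(1+z)^{s-a-1}$ add up to $\binom{s-2}{a-1}$. Since $\sum_a\binom sa\binom{s-2}{a-1}=\binom{2s-2}{s-1}$, for $r=k/2+O(1)$ we get
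\begin{equation}\label{eq:chi}
|\chi(V_\R)|\le h^{r,r}(V)=\binom{2s-2}{s-1}\frac{r^{s-1}}{(s-1)!}+O(r^{s-2})=2\kappa T+O(k^{s-2}).
\end{equation}

We may assume that $S$ is defined by a generic tuple. Put $W=\{P_1\ge0,\ P_2=\cdots=P_s=0\}$. Apply \eqref{eq:cut} to $P_2,\ldots,P_s$. Each resulting term other than $b_i(W)$ involves at most $s-1$ polynomials, and so is $O(k^{s-2})$ by \eqref{eq:cut} and Lemma~\ref{lem:link}. Thus $b_i(S)\le b_i(W)+O(k^{s-2})$.

Lemmas~\ref{lem:half} and~\ref{lem:link}, with \eqref{eq:p}, give $b(\hat W)\le T+O(k^{s-2})$. If $\dim\hat W$ is odd, then $\chi(\hat W)=\frac12\chi(\partial\hat W)=\chi(V_\R)$, where $V\subset\PP^k_\C$ is defined by $P_1^h,\ldots,P^h_s$. If $\dim\hat W$ is even, let $V\subset\PP_\C^{k+1}$ be defined by $P^h_1-X_{k+2}^2,P_2^h,\ldots,P_s^h$. This variety is non-singular by genericity, and the double of $\hat W$ is a two-sheeted cover of $V_\R$. So again $\chi(\hat W)=\chi(V_\R)$. In both cases \eqref{eq:chi} gives
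\[
b_i(\hat W)\le\tfrac12\bigl(b(\hat W)+|\chi(\hat W)|\bigr)\le(\tfrac12+\kappa)T+O(k^{s-2}).
\]
The same bound holds for $W^\infty$, and hence for $W$ by \eqref{eq:hemi}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:single}(2)]
For $0\le j\le k+1$ define finite measures $\Lambda_{j,k}$ on the real line, with coordinate $\eta$, as follows. Let $\Lambda_{0,k}=0$, and let $\Lambda_{k+1,k}$ be the unit mass at $-\frac12$. For $1\le j\le k+1$, let $\Lambda_{j,k+1}$ be the sum of three measures: $\Lambda_{j-1,k}$, its image under $\eta\mapsto1-\eta$, and the image of $\Lambda_{j,k}$ under $\eta\mapsto-\eta$.

By \eqref{eq:rec}, $\Lambda_{j,k}$ has total mass $\mu(j,k)$. By Proposition~\ref{prop:step}(1) and induction, for an interval $J$ of length $j$ the number $\tb_l(Z_J^{(k)})$ is at most the mass of $\Lambda_{j,k}$ at $2l-(k-j)+\frac12$. Induction also gives
\[
\Bigl|\int\eta\,d\Lambda_{j,k}\Bigr|\le\tfrac12\mu(j,k),\qquad\int\eta^2\,d\Lambda_{j,k}\le j\,\mu(j,k).
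\]
Indeed, the first two summands of $\Lambda_{j,k+1}$ together have mass $2\mu(j-1,k)$, first moment $\mu(j-1,k)$, and second moment $\int(2\eta^2-2\eta+1)\,d\Lambda_{j-1,k}\le2j\mu(j-1,k)$.

Now take the sets $Z,Y,Y^\pm$ of Lemma~\ref{lem:ineq} in dimension $k'$, and put $T=T(s,k')$. Let $I$ be the set of integers $l$ with $|2l-(k'-s)+\frac12|\le2\sqrt s$. It has at most $3\sqrt s$ elements, all positive. By Chebyshev's inequality, $\sum_{l\notin I}\tb_l(Z)\le\mu(s,k')/4\le T/2$. Since $k'\ge4s^2$, \eqref{eq:MV2} and \eqref{eq:diff} give
\[
\sum_{l\in I}\bigl(b_l(Y^+)+b_l(Y^-)\bigr)\ge\tb(Z)-\tb(Y)-T/2\ge T.
\]
By Lemma~\ref{lem:ineq}, $B_l(s,k')\ge T/(6\sqrt s)$ for some $l\in I$.

The choice of $k'$ ensures that $l\le i$ and $k'-l\le k-i$. We can therefore pass from $(l,k')$ to $(i,k)$ by two operations. Adding an unused variable preserves homology. Replacing each defining inequality $F\ge0$ by $F+z^2\ge0$, with one new variable $z$, raises the degrees of reduced homology by one. This is because the halves $z\ge0$ and $z\le0$ of the new set are contractible and meet in the old set.
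\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rate}]
By Stirling's formula, $T(s,k)=((2e+o(1))k/s)^{s-1}$. The upper bound follows from \eqref{eq:exp}, where $\xi=o(s)$. If $16s^2\le k$, the lower bound follows from Theorem~\ref{the:single}(2) with $i=\lfloor k/2\rfloor$.

Otherwise put $r=\lceil16s^2/k\rceil$, $s_0=\lfloor s/r\rfloor$ and $k_0=\lfloor k/r\rfloor$. Then $s_0\to\infty$, $k_0/s_0\sim k/s$ and $s_0^2\le k_0/8$. Taking a product of $r$ sets and using \eqref{eq:sharp}, we find
\[
B(s,k)\ge B(s_0,k_0)^r=\bigl((2e+o(1))k/s\bigr)^{r(s_0-1)}.
\]
Here $r(s_0-1)\ge s-2r$ and $r\log(k/s)=o(s)$, which gives the claim for $B(s,k)$. Finally, $\max_iB_i(s,k)\ge B(s,k)/(k+1)$, and $k+1=e^{o(s)}$ in this range.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:proj}]
By (I1) and (I2), we may perturb $P^{(k)}$ to a generic tuple without changing the homology of its zero set $Z$. Let $V$ be the corresponding projective variety, and $V'$ its section by the hyperplane at infinity. By duality and the Smith inequality,
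\[
b(Z)=b(V_\R,V'_\R)\le b(V_\R)+k-s+p(s,k-1).
\]
Proposition~\ref{prop:count} gives $b(Z)\ge p(s,k)+p(s,k-1)-O(k^{s-2})$. Therefore $b(V_\R)\ge p(s,k)-O(k^{s-2})$. We conclude using $b(V_\R)\le b(V)=k-s+1+p(s,k)$ and \eqref{eq:p}.
\end{proof}

\section{Conclusion and Open Problems}\label{sec:open}

For $2\le s=o(\sqrt k)$, the largest total Betti number of a set defined by $s$ quadratic inequalities in $\R^k$ is asymptotic to $2^{s-2}\binom k{s-1}$. In the wider range $s=o(k)$ we have determined it only up to a factor $e^{o(s)}$. When $s$ is comparable to $\sqrt k$, the terms with $j<s$ in \eqref{eq:total} are no longer negligible, and we do not know how much of their contribution can be realized.

We have not found the optimal constant for a single Betti number. For fixed $s\ge3$ and large $k$, Theorem~\ref{the:single} places $\max_iB_i(s,k)/T(s,k)$ between about $1/(6\sqrt s)$ and $\frac12+O(1/\sqrt s)$. Deciding whether this ratio stays bounded away from $0$ as $s$ grows seems to require a different method, since the homology of our examples is spread over many degrees.

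\end{document}
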